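\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\ma}{\mathfrak a}
\newcommand{\ba}{\boldsymbol\alpha}
\newcommand{\E}{\mathscr E}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\lsim}{\preccurlyeq}
\newcommand{\ssum}{\sideset{}{^*}\sum}
\newcommand{\psum}{\sideset{}{'}\sum}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\SL}{SL}

\begin{document}
\title{The fourth moment of Dirichlet $L$-functions at almost all heights}
\author{Claude}
\date{Autonomous unpublished manuscript}
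\subjclass[2020]{11M06}
\keywords{fourth moment; Dirichlet $L$-function; divisor problem; expansion}

\begin{abstract}
We study the error term in the fourth moment of Dirichlet $L$-functions, averaged over the primitive characters to an arbitrary modulus $q$ and integrated over $[0,T]$. In mean square it is $O((qT)^{\theta+\ve}(T/q)^{1/2}+(qT)^\ve)$, where $\theta\le7/64$ is the exponent towards the Ramanujan--Selberg conjecture. For $T\ge q$ this is the predicted size, apart from $\theta$. We also prove that the moment over characters alone has its expected asymptotic formula, with a power saving, at almost all heights $t\le q^{25/32-\ve}$.
\end{abstract}
\maketitle

\section{Introduction}

Write $\int_0^T|\zeta(\frac12+it)|^4dt=TP_4(\log T)+E_2(T)$, where $P_4$ is the polynomial found by Heath-Brown \cite{HB}. One expects that $E_2(T)\ll T^{1/2+\ve}$, but the best known exponent is $2/3$; see Motohashi's book \cite{Mot}. The expected exponent is known on average. Ivi\'c and Motohashi \cite{IM} proved
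\begin{equation}\label{IM}
\int_0^TE_2(t)^2dt\ll T^{2+\ve},
\end{equation}
and Ivi\'c \cite{Iv} showed that the exponent $2$ is sharp.

Now let $q\ge3$ and $q\not\equiv2\pmod4$. Let $\varphi^*(q)\gg q^{1-\ve}$ be the number of primitive characters modulo $q$, and put
\[
M(t)=\frac1{\varphi^*(q)}\ssum_{\chi\bmod q}|L(\tfrac12+it,\chi)|^4 .
\]
Young \cite{You} evaluated $M(0)$ with a power saving for prime $q$, and Wu \cite{Wu2} did so for all $q$. Gao, Wu and Zhao \cite{GWZ} have the error term $q^{-1/20+\ve}(1+|t|)^{O(1)}$ for $M(t)$. For prime $q$, Blomer, Humphries, Khan and Milinovich \cite{BHKM} found a spectral identity for integrals of the fourth moment against analytic weights. For the sharp integral, Montgomery \cite{Mon} proved a bound which gives
\begin{equation}\label{Mon}
\int_0^TM(t)\,dt\ll T(qT)^\ve\qquad(T\ge1),
\end{equation}
and Bui and Heath-Brown \cite{BH} obtained the leading term.

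The full main term is predicted in \cite{CFK}. Let $\zeta_q$ be the zeta-function without its Euler factors at $p\mid q$. For $\ba=(\alpha_1,\dots,\alpha_4)$ and $\ma\in\{0,1\}$ set
\[
Z_q(\ba)=\frac{\prod_{i=1,2}\prod_{j=3,4}\zeta_q(1+\alpha_i+\alpha_j)}{\zeta_q(2+\alpha_1+\alpha_2+\alpha_3+\alpha_4)},\qquad
X_\ma(\alpha)=\Big(\frac q\pi\Big)^{-\alpha}\frac{\Gamma(\frac{1/2-\alpha+\ma}2)}{\Gamma(\frac{1/2+\alpha+\ma}2)},
\]
\[
\M_0=Z_q(\ba),\quad
\M_1=\psum X_\ma(\alpha_1)X_\ma(\alpha_3)Z_q(-\alpha_3,\alpha_2,-\alpha_1,\alpha_4),\quad
\M_2=Z_q(-\ba)\prod_{i=1}^4X_\ma(\alpha_i).
\]
Throughout, $\sum'$ is the sum of the four terms obtained from the exchanges $\alpha_1\leftrightarrow\alpha_2$ and $\alpha_3\leftrightarrow\alpha_4$. The function $\frac12\sum_\ma(\M_0+\M_1+\M_2)$ is holomorphic at $(it,it,-it,-it)$, and we call its value there $\mathcal P(t)$. By Cauchy's formula, $\mathcal P(t)\ll(q(1+|t|))^\ve$. Define
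\[
\Delta(t)=M(t)-\mathcal P(t),\qquad \E(T,q)=\int_0^T\Delta(t)\,dt .
\]

\begin{conjecture}[\cite{CFK}, {\cite[Conjecture 1.2]{Wu}}]\label{conj}
For $T\ge1$ we have $\E(T,q)\ll(qT)^\ve(T/q)^{1/2}$.
\end{conjecture}

Let $\theta\in[0,7/64]$ be an admissible exponent towards the Ramanujan--Selberg conjecture for the groups $\Gamma_0(D)$, both at the primes and at infinity. Kim and Sarnak \cite{KS} showed that $7/64$ is admissible. The main theorem of Wu \cite{Wu} is
\begin{equation}\label{Wu}
\E(T,q)\ll(qT)^\ve\min\big\{T^{\frac{18}7}q^{-\frac1{14}+\frac37\theta},\ T^{\frac{15}{16}}\big\},
\end{equation}
and the same paper evaluates $M(t)$ for $|t|\le q^{(1-6\theta)/22-\ve}$, that is, for $|t|\le q^{1/64-\ve}$. Our first result is an analogue of \eqref{IM} that is uniform in $q$.

\begin{theorem}\label{thm1}
For all $q\ge3$ with $q\not\equiv2\pmod4$ and all $T\ge1$,
\[
\Big(\frac1T\int_0^T\E(t,q)^2dt\Big)^{1/2}\ll_\ve(qT)^{\theta+\ve}\Big(\frac Tq\Big)^{1/2}+(qT)^\ve .
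\]
\end{theorem}

The right side is $\ll(qT)^\ve(T^{39/64}q^{-25/64}+1)$ unconditionally. If $\theta=0$, then Conjecture \ref{conj} holds in mean square for all $T\ge q$. Theorem \ref{thm1} also contains the second bound in \eqref{Wu}. Indeed, since $M\ge0$, a value $|\E(T,q)|=V$ persists, up to a factor $2$, on an interval of length $\gg V(qT)^{-\ve}$. Hence $V\ll(qT)^\ve(T^{71/96}q^{-25/96}+T^{1/3})$.

For $T\le q^{1-\ve}$ the conjecture predicts that $\E(T,q)$ tends to zero, which Theorem \ref{thm1} cannot detect. The second result treats this range.

\begin{theorem}\label{thm2}
For every $\eta>0$ there is $\delta>0$ such that, for all $q\ge3$ with $q\not\equiv2\pmod4$ and all $T\ge1$,
\begin{align}
\frac1T\int_0^T|M(t)-\mathcal P(t)|\,dt&\ll_\eta q^{-\delta}&&\text{if }\ T\le q^{1-2\theta-\eta},\label{2a}\\
\frac1T\int_0^T|\E(t,q)|\,dt&\ll_\eta q^{-\delta}&&\text{if }\ T^{1+2\theta}\le q^{1-2\theta-\eta}.\label{2b}
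\end{align}
\end{theorem}

Thus, for $T\le q^{25/32-\eta}$, we have $M(t)=\mathcal P(t)+O(q^{-\delta/2})$ for all $t\in[0,T]$ outside a set of measure $O(Tq^{-\delta/2})$. If $\theta=0$, both ranges become $T\le q^{1-\eta}$, the whole range in which Conjecture \ref{conj} predicts decay.

We do not prove Conjecture \ref{conj} for individual $T$, nor in mean square for $T<q$, and we do not improve the error term at $t=0$. The exponent $\delta$ is small and is not computed. Theorem \ref{thm2} uses a flattening theorem from a preprint of Zhang \cite{Zh}. For squarefree $q$ the published case of that theorem \cite{BGS} suffices, and Theorem \ref{thm1} does not use it at all.

\subsection{Sketch of the proof of Theorems \ref{thm1} and \ref{thm2}}
The approximate functional equation turns $M(t)$ into a sum of $d(m)d(n)(n/m)^{it}$ over congruent pairs $m,n$. As in \cite{You,Wu2}, we separate the balanced pairs from the unbalanced ones.

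For the balanced pairs we solve the divisor problem $m-n=r$ with test functions that depend on $r$ in any way, and bound the error by their $L^2$-norms (Lemma \ref{div}). Theorem \ref{thm1} follows by duality.

The unbalanced pairs lead to bilinear forms in Kloosterman sums. Shkredov \cite{Sh} and Pascadi \cite{Pa} related such forms to the group $\SL_2(\Z/q\Z)$; see also \cite{BP}, and \cite{FD}, where Zhang's theorem is applied to Kloosterman sums. Our variables can be much longer than $q$, and then the operator norm gives no saving. The average over $t$ lets us use a trace norm instead. We bound it through the action of the group on operators by conjugation, an idea taken from the dimension expanders of Lubotzky and Zelmanov \cite{LZ}. A last range is reduced to Lemma \ref{div} by amplification.

\medskip\noindent\textbf{Notation.}
Put $Q=qT$ and $Y=Q^\nu$, where $\nu>0$ is small and fixed. We may assume that $Q$ is large. We write $A\lsim B$ if $|A|\ll Y^cB$ for an \emph{absolute} constant $c$, and $A\approx B$ if $A\lsim B\lsim A$. The number $\ve$ is arbitrarily small compared with $\nu$, and may change between occurrences. Quantities that are $O_A(Q^{-A})$ for every $A$ are called negligible and are omitted from estimates. We write $n\sim N$ for $N\le n<2N$.

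\subsection{Two parts of the moment}
Let
\[
g_\ma(s,t)=\Big(\frac q\pi\Big)^{2s}\prod_\pm\frac{\Gamma(\frac{1/2+s\pm it+\ma}2)^2}{\Gamma(\frac{1/2\pm it+\ma}2)^2},\qquad
V_\ma(x,t)=\frac1{2\pi i}\int_{(1)}g_\ma(s,t)x^{-s}e^{s^2}\frac{ds}s .
\]
With $\chi(-1)=(-1)^\ma$, the approximate functional equation \cite[Lemma 2.1]{Wu} gives
\begin{equation}\label{afe}
M(t)=\frac2{\varphi^*(q)}\ssum_{\chi\bmod q}\ \sum_{m,n\ge1}\frac{d(m)d(n)\chi(m)\bar\chi(n)}{\sqrt{mn}}\Big(\frac nm\Big)^{it}V_\ma(mn,t).
\end{equation}
Fix a smooth function $\psi(x)=\psi(1/x)$ that equals $1$ on $[Y^{-9},Y^9]$, vanishes for $x\ge2Y^9$, and satisfies $x^j\psi^{(j)}(x)\ll_j1$. Inserting $\psi(m/n)$ and $1-\psi(m/n)$ in \eqref{afe}, we obtain $M=M^\flat+M^\sharp$.

\begin{theorem}\label{low}
For $t\ge0$ we have
\begin{equation}\label{lowmain}
M^\flat(t)=\mathcal P(t)+E(t)+O\big(q^\ve Y^{-3}(1+t)^{-3/2}+(q(1+t))^{-1/2+\ve}\big),
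\end{equation}
where $E$ has the following property. If $1\le S\ll T$ and $\xi$ is smooth and supported where $t\ge0$ and $S/2\le1+t\le2S$, then
\begin{equation}\label{lowerr}
\int\xi(t)E(t)\,dt\lsim q^{\theta-1/2}S\min\{\|\xi\|_2,\ S^\theta\|\xi'\|_2\}.
\end{equation}
\end{theorem}

\begin{theorem}\label{high}
Let $1\le T\le q^{1-2\theta-\eta}$, and let $\nu$ be small in terms of $\eta$. Then $\int_0^T|M^\sharp(t)|\,dt\ll Tq^{-\delta}$ for some $\delta=\delta(\eta,\nu)>0$.
\end{theorem}

\subsection{Proof of Theorems \ref{thm1} and \ref{thm2} from the two parts}
Let $\Phi$ be smooth and nondecreasing, with $\Phi=0$ on $(-\infty,0]$ and $\Phi=1$ on $[1,\infty)$. Put
\[
\Phi_U(t)=\Phi\Big(\frac tY-1\Big)\Phi\Big(\frac{U-t}Y\Big),\qquad \E^*(U)=\int\Delta(t)\Phi_U(t)\,dt .
\]
We claim that
\begin{equation}\label{smooth}
\Big(\frac1T\int_0^{2T}\E^*(U)^2dU\Big)^{1/2}\ll Y^{O(1)}Q^\theta(T/q)^{1/2}+Y^{-2}.
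\end{equation}
The contribution of $M^\sharp$ is negligible, by repeated integration by parts in $t$ and \eqref{Vbound} below. The $O$-term in \eqref{lowmain} is acceptable. To treat $E$, take $h\in L^2[0,2T]$ of norm $1$, and let $\xi(t)=\int h(U)\Phi_U(t)\,dU$. The function $\int h(U)\Phi((U-t)/Y)\,dU$ is $O(T^{1/2})$, and its derivative has $L^2$-norm at most $1$. A smooth dyadic partition therefore splits $\xi$ into pieces $\xi_S$ with $\|\xi_S'\|_2\ll(T/S)^{1/2}$. By \eqref{lowerr} we get $\int\xi E\lsim q^{\theta-1/2}T^{1+\theta}$, and \eqref{smooth} follows by duality.

If $T\le Y$, then \eqref{Mon} gives $\E(U,q)\ll Y^2$ for $U\le T$. If $T>Y$, then $M\ge0$ and \eqref{Mon} give
\[
\E^*(U)-O(Y^2)\le\E(U,q)\le\E^*(U+Y)+O(Y^2)\qquad(0\le U\le T).
\]
Since $\nu$ is arbitrary, Theorem \ref{thm1} follows.

For Theorem \ref{thm2} we may take $\eta\le1/2$. By \eqref{lowerr}, duality and Cauchy's inequality,
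\[
\int_0^T|E(t)|\,dt\lsim q^{\theta-1/2}T^{3/2}\le Tq^{-\eta/2}.
\]
With Theorem \ref{high} and a small $\nu$, this proves \eqref{2a}. Now choose a new, smaller $\nu$, in terms of $\eta$ and the exponent $\delta$ in \eqref{2a}. We have
\[
|\E(U,q)-\E^*(U)|\le\int_0^{2Y}|\Delta|+\int_{\max(0,U-Y)}^U|\Delta| .
\]
By \eqref{2a}, the mean of the right side over $U\le T$ is $O(Yq^{-\delta})$. In the range of \eqref{2b}, the right side of \eqref{smooth} is $\ll Y^{O(1)}q^{-\eta/2}+Y^{-2}$. This proves \eqref{2b}, with a smaller $\delta$. \qed

\section{Background and auxiliary lemmas}

In Sections 2.2--2.4 all parameters are at most $Q^{O(1)}$.

\subsection{Gamma factors and orthogonality}
For $-1/3\le\re s\le A$, Stirling's formula gives
\begin{equation}\label{gbound}
\partial_t^jg_\ma(s,t)\ll(q(1+|t|))^{2\re s}(1+|t|)^{-j}e^{O(|s|)},
\end{equation}
and $g_0-g_1$ is bounded by the right side with $j=1$. Hence
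\begin{equation}\label{Vbound}
x^i\partial_x^i\partial_t^jV_\ma(x,t)\ll(1+|t|)^{-j}\Big(1+\frac x{q^2(1+|t|)^2}\Big)^{-A}.
\end{equation}
For $(mn,q)=1$ we have
\begin{equation}\label{orth}
\frac1{\varphi^*(q)}\ssum_{\chi\bmod q}\chi(m)\bar\chi(n)=\varpi(m-n),\qquad
\varpi(r)=\frac1{\varphi^*(q)}\sum_{f\mid(q,r)}\varphi(f)\mu(q/f).
\end{equation}

\subsection{Two elementary inequalities}
The mean value theorem for Dirichlet polynomials, applied in each residue class, gives
\begin{equation}\label{mvt}
\sum_{b\bmod f}\int_{-T}^T\Big|\sum_{\substack{n\le N\\ n\equiv b\ (f)}}a_nn^{it}\Big|^2dt\ll\Big(T+\frac Nf\Big)\|a\|_2^2 .
\end{equation}
If $F$ is supported in $|x|\le Q^{O(1)}$ and $F^{(j)}\ll_jQ^{O(1)}B^j$ for all $j$, then for real $b$
\begin{equation}\label{sob}
\sum_{x\in b+f\Z}|F(x)|^2\ll Q^\ve(f^{-1}+B)\|F\|_2^2 .
\end{equation}
Indeed, the sum is at most $f^{-1}\|F\|_2^2+2\|F\|_2\|F'\|_2$, and $\|F'\|_2\le\|F\|_2^{1-1/j}\|F^{(j)}\|_2^{1/j}$.

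\subsection{The Voronoi formula}
Let $\mathcal J_+=-2\pi Y_0$ and $\mathcal J_-=4K_0$ in the usual notation for Bessel functions, and let $\gamma_0$ be Euler's constant. For $(a,C)=1$ and $F\in C_c^\infty(0,\infty)$ we have \cite[Chapter 4]{IK}
\begin{multline}\label{vor}
\sum_md(m)e\Big(\frac{am}C\Big)F(m)=\frac1C\int\Big(\log\frac x{C^2}+2\gamma_0\Big)F(x)\,dx\\
+\frac1C\sum_\pm\sum_{k\ge1}d(k)e\Big(\mp\frac{\bar ak}C\Big)\int F(x)\mathcal J_\pm\Big(\frac{4\pi\sqrt{kx}}C\Big)dx .
\end{multline}
The kernel $Y_0(\sqrt{xy})$ defines a bounded operator on $L^2(0,\infty)$, because its Mellin multiplier, which is essentially $\Gamma(s)^2\cos\pi s$, is bounded on $\re s=1/2$.

\subsection{Automorphic forms}
Let $D=uv$ with $(u,v)=1$. We write $\int d\pi$ for the sum over orthonormal bases of holomorphic and Maass cusp forms on $\Gamma_0(D)$, together with the integral over the Eisenstein series. Let $\kappa_\pi$ be the spectral parameter, or $k-1$ for a holomorphic form of weight $k$. Let $\rho_\pi(n)$ and $\rho'_\pi(n)$ be the Fourier coefficients at the cusps $\infty$ and $1/v$, with the weights of \cite[Theorem 2]{DI} absorbed. That theorem states that
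\begin{equation}\label{ls}
\int_{|\kappa_\pi|\le K}\Big|\sum_{n\sim N}a_n\rho_\pi(n)\Big|^2d\pi\ll Q^\ve\Big(K^2+\frac ND\Big)\|a\|_2^2\qquad(K\ge1),
\end{equation}
and the same for $\rho'_\pi(\pm n)$. We take bases of eigenfunctions of the Hecke operators prime to $D$. Then for $(f,D)=1$,
\begin{equation}\label{hecke}
\rho_\pi(fh)=\sum_{b\mid(f,h)}\mu(b)\lambda_\pi(f/b)\rho_\pi(h/b),\qquad\lambda_\pi(f/b)\ll f^{\theta+\ve}.
\end{equation}

Let $\gamma=C\sqrt u$, where $C$ runs over the positive multiples of $v$ that are prime to $u$. We multiply $\rho'_\pi(n)$ by a suitable number of modulus one, independent of $\pi$. For $m,n\ge1$ and $\phi\in C_c^\infty(0,\infty)$, the Kuznetsov formula \cite[Theorem 1 and (1.6)]{DI} then reads
\begin{equation}\label{kuz}
\sum_\gamma\frac{S(m,\pm n\bar u;C)}\gamma\phi\Big(\frac{4\pi\sqrt{mn}}\gamma\Big)=\int\check\phi(\pi)\overline{\rho_\pi(m)}\rho'_\pi(\pm n)\,d\pi .
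\end{equation}
By the classical integrals for Bessel functions, $\check\phi(\pi)$ equals, up to a bounded factor independent of $\phi$,
\begin{equation}\label{transform}
\int_0^\infty\widehat\phi(\Psi(y))\cos(2\kappa_\pi y)\,dy,\qquad\widehat\phi(w)=\int\phi(z)\cos(zw)\frac{dz}z .
\end{equation}
Here $\Psi=\cosh$ for the sign $+$, and $\Psi=\sinh$ for the sign $-$. Holomorphic forms occur only for the sign $+$. For them, $\Psi=\sin$, the range is $0<y<\pi/2$, and $\cos(2\kappa_\pi y)$, $\cos(zw)$ are replaced by $\sin(\kappa_\pi y)$, $\sin(zw)$. If $\phi$ is supported on $z\asymp z_0$ with $z_0\ge Q^{-O(1)}$, and $z^j\phi^{(j)}\ll1$ for $j\le2$, then \cite[Lemma 7.1]{DI} gives
\begin{equation}\label{DI71}
\check\phi(\pi)\ll Q^\ve(1+z_0)^{O(1)}(1+z_0^{-2\theta})(1+|\kappa_\pi|)^{-5/2}.
\end{equation}

We also need the large sieve on unit intervals, due to Jutila \cite{Ju} and Lam \cite{Lam}. We include a proof of the form that we use.

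\begin{lemma}\label{local}
For $\kappa_0\ge Y$ we have, uniformly in $D$,
\[
\int_{||\kappa_\pi|-\kappa_0|\le1}\Big|\sum_{n\sim N}a_n\rho_\pi(n)\Big|^2d\pi\ll Q^\ve(\kappa_0+N)\|a\|_2^2 .
\]
\end{lemma}

\begin{proof}
Apply Petersson's formula to each weight, and Kuznetsov's formula \cite[Theorem 16.3]{IK} with $h(\kappa)=\sum_\pm e^{-(\kappa\pm\kappa_0)^2}$ to the rest of the spectrum. On the exceptional spectrum $h$ is negligible. The diagonal is $O(\kappa_0\|a\|_2^2)$. What remains is a constant multiple of
\[
\sum_{D\mid c}\frac1c\sum_{m,n}a_m\bar a_nS(m,n;c)B\Big(\frac{4\pi\sqrt{mn}}c\Big),
\]
where $B(z)=lJ_l(z)$ with $|l-\kappa_0|\le1$, or $B(z)=\int J_{2i\kappa}(z)h(\kappa)\kappa\,d\kappa/\cosh\pi\kappa$. For $z\le\kappa_0$ we have $B(z)\ll_A\kappa_0(z/\kappa_0)^A+ze^{-\kappa_0}$, in the second case by moving the contour downwards. So only dyadic ranges $c\sim C\le Q^\ve N/\kappa_0$ matter, and in these we may truncate the integral at $|\kappa|\le2\kappa_0$.

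Put $z_1=Q^{2\ve}N/C$. For $l$ as above, or $l=2i\kappa$, write
\[
J_l(z)=\frac1{2\pi i}\int2^{s-1}\frac{\Gamma(\frac{l+s}2)}{\Gamma(\frac{l-s}2+1)}z^{-s}ds .
\]
The path is $\re s=1$ for $|\im s|\le z_1$ and $\re s=-1$ for $|\im s|\ge z_1$, joined by horizontal segments. By Stirling's formula, the resulting integrand for $B(z)$ is $\ll Q^{O(\ve)}\kappa_0z_1^{-1}(1+|s|/z_1)^{-2}$ when $z\asymp N/C$. Open the Kloosterman sum and use Cauchy's inequality. On the vertical parts apply Gallagher's hybrid large sieve \cite{Ga},
\[
\sum_{c\sim C}\ \ssum_{b\bmod c}\int_{-U}^U\Big|\sum_na_ne(bn/c)n^{i\tau}\Big|^2d\tau\ll(C^2U+N)\|a\|_2^2,
\]
and on the horizontal parts apply the ordinary large sieve. The total is
\[
\ll Q^{O(\ve)}\frac{\kappa_0}{Cz_1}(C^2z_1+N)\|a\|_2^2\ll Q^{O(\ve)}(N+\kappa_0)\|a\|_2^2 .\qedhere
\]
\end{proof}

\subsection{Expansion in $\SL_2(\Z/c\Z)$}
The next lemma is \cite[Theorem 2.4]{Zh}. The squarefree case is due to Bourgain, Gamburd and Sarnak \cite{BGS}.

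\begin{lemma}\label{flat}
Given $\gamma,\kappa>0$, there are $\omega,\delta>0$ with the following property. Let $\mu$ be a probability measure on $\SL_2(\Z/c\Z)$ with $\|\mu\|_2>c^{-3/2+\gamma}$. Suppose that
\begin{equation}\label{nc}
\mu\{x:\tr(gx)\equiv t\pmod{c_1}\}<c_1^{-\kappa}
\end{equation}
for all $t$, all $c_1\mid c$ with $c_1>c^\omega$, and all matrices $g$ that are nonzero modulo every prime dividing $c$. Then $\|\mu*\mu\|_2<c^{-\delta}\|\mu\|_2$.
\end{lemma}

Let $\mathsf T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\mathsf S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. The \emph{level} of an irreducible representation of $\SL_2(\Z/f\Z)$ is the least $c\mid f$ such that it factors through $\SL_2(\Z/c\Z)$. Its dimension is $\gg c^{1-\ve}$; see \cite[Lemma 7.1]{BG} and \cite{Pa}. The following deduction is the method of Bourgain and Gamburd.

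\begin{lemma}\label{gap}
For each $\eta>0$ there is $\delta>0$ with the following property. Let $\sigma$ be an irreducible unitary representation of level $c$. Let $v,v'$ lie in the span of the eigenvectors of $\sigma(\mathsf T)$ with eigenvalues $e(\vartheta)$, $|\vartheta|\le4c^{-\eta}$. Then $\langle\sigma(\mathsf S)v,v'\rangle\ll c^{-\delta}\|v\|\|v'\|$.
\end{lemma}

\begin{proof}
We may assume that $c$ is large. Let $\mu_0$ be the uniform measure on the $\mathsf T^h$ with $|h|\le H=c^{\eta/2}$, let $\mu_1$ be its transpose, and let $\mu=\mu_0*\mu_1*\mu_1*\mu_0$. We have $\|\sigma(\mu_0)v-v\|\ll c^{-\eta/2}\|v\|$, and similarly for $v'$. Also $\|\sigma(\mu_0)\sigma(\mathsf S)\sigma(\mu_0)\|^2=\|\sigma(\mu)\|$. So it suffices to bound $\|\sigma(\mu)\|$.

We check \eqref{nc}. The measure $\mu$ is an average of distributions of
\[
x=\begin{pmatrix}1+h_1h_2&h_1+h_3+h_1h_2h_3\\h_2&1+h_2h_3\end{pmatrix},
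\]
with the $h_i$ independent and uniform in intervals of at least $H$ integers. The polynomial $\tr(gx)-t$ is multilinear, and the four entries of $g$ occur among its coefficients.

Let $P$ be any multilinear polynomial in $k\le3$ such variables that is nonzero modulo each prime dividing $c_1$. We claim that $c_1\mid P$ with probability $\ll c_1^\ve(H^{-1}+c_1^{-2/4^k})$. This is clear for $k=0$. For $k\ge1$ write $P=P_0+h_kP_1$. If $(P_1,c_1)\le c_1^{1/2}$, the probability over $h_k$ is $\ll H^{-1}+c_1^{-1/2}$. Otherwise some divisor $c_2>c_1^{1/2}$ of $c_1$ must divide the values of both $P_0$ and $P_1$. At each prime, $P_0$ or $P_1$ is a nonzero polynomial. So the inductive hypothesis applies to one of them, modulo a divisor of $c_2$ that exceeds $c_1^{1/4}$. Summing over $c_2$ proves the claim.

Hence \eqref{nc} holds with $\kappa=\min(\eta/4,1/64)$, and it passes to convolution powers of $\mu$. Iterating Lemma \ref{flat} gives $\|\mu^{*k}\|_2\le c^{-5/4}$ for some $k\ll_\eta1$. By Plancherel's theorem, $\dim\sigma\cdot\|\sigma(\mu)\|^{2k}\le c^3\|\mu^{*k}\|_2^2\le c^{1/2}$, and the lemma follows.
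\end{proof}

\section{A divisor problem}

\subsection{The density}
Put $d_q(n)=d(n)1_{(n,q)=1}$ and
\[
\sigma(n)=\sum_{ab=n}a^{-\alpha_1}b^{-\alpha_2},\quad\sigma'(n)=\sum_{ab=n}a^{-\alpha_3}b^{-\alpha_4},\quad\lambda=\alpha_2-\alpha_1,\quad\lambda'=\alpha_4-\alpha_3 .
\]
We extend these arithmetic functions to even functions that vanish outside $\Z\setminus\{0\}$. Let $A(m,n)$ be a finite linear combination of products $\sigma(m/\ell_1)\sigma'(n/\ell_2)$, whose coefficients are entire in $\ba$ and invariant under the two exchanges. For $r\ne0$ and $\re\lambda,\re\lambda'>1$, let $\mathfrak S_A(r)$ be the mean value over $m$ of $|m|^{\alpha_1}|m-r|^{\alpha_3}A(m,m-r)$. For a single product, expansion in Ramanujan sums $c_C$ gives
\[
\mathfrak S_A(r)=\sum_{C\ge1}c_C(r)\frac{\ell_1^{\alpha_1-1}\zeta(1+\lambda)}{C_1^{1+\lambda}}\cdot\frac{\ell_2^{\alpha_3-1}\zeta(1+\lambda')}{C_2^{1+\lambda'}},\qquad C_i=\frac C{(C,\ell_i)} .
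\]
This continues $\mathfrak S_A$ to $\re(\lambda+\lambda')>-1$. Let $\Lambda_A(x,r)$ be the value at $\ba=0$ of $\sum'\mathfrak S_A(r)|x|^{-\alpha_1}|x-r|^{-\alpha_3}$, in which the poles cancel. It depends only on the values of $A$ on the line $m-n=r$. For a single product,
\begin{equation}\label{dens}
\Lambda_A(x,r)=\sum_Cc_C(r)L_{1,C}(x)L_{2,C}(x-r),\qquad L_{i,C}(x)=\frac1{\ell_iC_i}\Big(\log\frac{|x|}{\ell_iC_i^2}+2\gamma_0\Big).
\end{equation}

By M\"obius inversion we may take $A=\sigma(m)\sigma'(n)1_{(mn,q)=1}$, and we then write $\mathfrak S$ and $\Lambda$. The mean value is a product of local means, so
\begin{equation}\label{sing}
\mathfrak S(r)=\frac{\zeta_q(1+\lambda)\zeta_q(1+\lambda')}{\zeta_q(2+\lambda+\lambda')}\sum_{\substack{b\mid r\\(b,q)=1}}b^{-1-\lambda-\lambda'}\prod_{p\mid q}\Big(1-\frac{2-1_{p\mid r}}p\Big).
\end{equation}
In particular, $\Lambda(x,r)$ is a polynomial in $\log|x|$ and $\log|x-r|$ with coefficients $O(|qr|^\ve)$. Define
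\[
\mathcal E(r,F)=\sum_md_q(m)d_q(m-r)F(m)-\int\Lambda(x,r)F(x)\,dx .
\]

\subsection{The error term}
\begin{lemma}\label{div}
Let $f\mid q$, let $R,K\ge1$, and let $R,K,X\le Q^{O(1)}$. For each multiple $r$ of $f$ with $|r|\sim R$, let $F_r$ be a smooth function supported where $|x|\approx|x-r|\approx X$, with $F_r^{(j)}\ll_jQ^{O(1)}(K/X)^j$. Put $H=R/f$ and $\N^2=\sum_r\|F_r\|_2^2$. Then
\[
\sum_r\mathcal E(r,F_r)\lsim q^\theta\big(K(K+H)+(X/R)^{2\theta}H\big)^{1/2}\N .
\]
\end{lemma}

\begin{proof}
We may assume that $H\ge1/2$ and $R\lsim X$. By symmetry and a dyadic partition, we may also assume that $r$ has a fixed sign, and that $x>0$ and $x\asymp X$ on the supports.

\emph{Step 1: the coprimality condition.} We claim that for $f\mid m-n$ there is an identity
\begin{equation}\label{sieve}
\sigma(m)\sigma'(n)1_{(mn,q)=1}=\sum_{\ell_1,\ell_2\mid q^2}c(\ell_1,\ell_2)\sigma(m/\ell_1)\sigma'(n/\ell_2)
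\end{equation}
of the type above, with two properties. First, $\sum|c(\ell_1,\ell_2)|\ll q^\ve$ at $\ba=0$. Second, in every term $f/(f,\ell)$ is prime to $\ell_1\ell_2/\ell^2$, where $\ell=(\ell_1,\ell_2)$.

It suffices to work at one prime $p\mid q$. Let $p^k\,\|\,f$. If $k=0$, use M\"obius inversion. If $k\ge1$, the valuations $v,w$ of $m,n$ satisfy either $v=w<k$ or $v,w\ge k$. Define $\beta_i$ by $\sum\beta_ix^i=(\sum\sigma(p^i)\sigma'(p^i)x^i)^{-1}$. In the first case,
\[
\sum_{i<k}\beta_i\sigma(p^{v-i})\sigma'(p^{w-i})=1_{v=0}.
\]
In the second case we use
\[
\sigma(p^{v-i})=\sigma(p^{k-i})\sigma(p^{v-k})-p^{-\alpha_1-\alpha_2}\sigma(p^{k-i-1})\sigma(p^{v-k-1})
\]
and its analogue for $\sigma'$. They express the same sum as a combination of the products $\sigma(p^{v-i})\sigma'(p^{w-i'})$ with $i,i'\in\{k,k+1\}$. These products vanish in the first case, so subtracting the combination gives the local identity. At $\ba=0$ we have $\sum\beta_ix^i=(1-x)^3/(1+x)$, so all coefficients are $O(k^3)$. This proves the claim.

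By their definition as mean values, the densities also satisfy \eqref{sieve}, and they are compatible with dividing $m,n,r$ by $\ell$. This division preserves $X/R$ and does not increase $H$ or $\N$. So it suffices to treat $d(m/\ell_1)d(n/\ell_2)$, with the density \eqref{dens}, when $\ell_1,\ell_2,f$ are pairwise coprime.

\emph{Step 2: Voronoi summation.} Following Meurman \cite{Me}, fix a smooth $\omega$ that vanishes on $[2,\infty)$ and satisfies $\omega(x)+\omega(1/x)=1$. Then $d(n)=2\sum_{c\mid n}\omega(c/\sqrt{|n|})$, and the sum for a given $r$ is
\[
2\sum_c\ \sum_{\ell_1m\equiv r\ (\ell_2c)}d(m)F_r(\ell_1m)\,\omega\big(c\sqrt{\ell_2/|\ell_1m-r|}\big).
\]
Expand the congruence in additive characters and apply \eqref{vor}. The first term of \eqref{vor} contributes
\[
\sum_Cc_C(r)\int F_r(x)L_{1,C}(x)\frac1{\ell_2C_2}\sum_{b\ge1}\frac2b\,\omega\big(bC_2\sqrt{\ell_2/|x-r|}\big)dx .
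\]
The Mellin transform of $\omega$ is odd, so $\sum_b2\omega(by)/b=-2\log y+2\gamma_0+O(y^{1-\ve})$ for all $y>0$. Since $\ell_iC_i\ge C$ and $|c_C(r)|\le(C,r)$, we obtain the density \eqref{dens} with an error $\lsim X^{-1/2}\|F_r\|_1\ll\|F_r\|_2$. These errors sum to $\lsim H^{1/2}\N$.

For the remaining terms put $a=(\ell_1,c)$, which must divide $r$, and $u=\ell_1/a$. The congruence is $um\equiv r/a\pmod{\ell_2c/a}$, with $u$ prime to the modulus. Write $\ell_2c/a=bC$, where $C$ is the denominator of the additive character. For fixed $a$ and $b$, the number $C$ runs over the multiples of $v=\ell_2/(\ell_2,b)$ that are prime to $u$. With $\gamma=C\sqrt u$, the contribution is
\[
\frac2b\sum_\pm\sum_r\sum_kd(k)\sum_\gamma\frac{S(r/a,\pm k\bar u;C)}{\gamma^2}\int F_r(ax)\,\omega\Big(\frac{b\gamma\sqrt a}{\sqrt{u\ell_2|x-r/a|}}\Big)\mathcal J_\pm\Big(\frac{4\pi\sqrt{kx}}\gamma\Big)dx .
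\]
The sums over $a$ and $b$ cost $Q^\ve$. We rename $r/a$, $R/a$, $X/a$, $F_r(a\,\cdot)$ as $r$, $R$, $X$, $F_r$. Then $f\mid r$ still holds, $D=uv$ is prime to $f$, and the support of $\omega$ forces $\gamma^2\lsim DX$.

\emph{Step 3: separation of variables.} Restrict to $k\sim L$ and, smoothly, to $\gamma\asymp G$. Put
\[
K_1=\sqrt{LX}/G,\qquad B=\sqrt{X/R},\qquad z_0=K_1/B .
\]
Then $L\lsim DK_1^2$. Integration by parts in $x$ shows that only $K_1\lsim K$ matters. After this we no longer use the derivatives of $F_r$.

Apply Mellin inversion in $\gamma$ to the product of $G/\gamma$, the dyadic weight and the factor $\omega$. The transform decays rapidly, uniformly in $x$ and $r$, and we absorb it in $F_r$. We are left with
\[
\Sigma=\frac1G\sum_r\sum_{k\sim L}b_k\sum_\gamma\frac{S(r,\pm k\bar u;C)}\gamma\phi_r\Big(\frac{4\pi\sqrt{k|r|}}\gamma\Big),
\]
where $|b_k|\le d(k)$ and
\[
\phi_r(z)=W(z/z_0)\int F_r(x)\mathcal J_\pm\big(z\sqrt{x/|r|}\big)dx .
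\]
Here $W$ has fixed compact support in $(0,\infty)$, and $W^{(j)}\ll Y^j$. Let $c_0$ be a large absolute constant.

\emph{Step 4: the case $K_1\le Y^{c_0}$.} Here $z_0\lsim1$ and $L\lsim D$. Substitute $x=|r|w^2$, so that $w\asymp B$. For fixed $w$, the test function $W(z/z_0)\mathcal J_\pm(zw)$ does not depend on $r$. By Cauchy's inequality,
\[
\int\Big(\sum_r\big|rwF_r(|r|w^2)\big|^2\Big)^{1/2}dw\ll X^{1/2}\N .
\]
So \eqref{kuz}, \eqref{DI71}, \eqref{hecke} and \eqref{ls} give
\[
\Sigma\lsim G^{-1}(1+z_0^{-2\theta})f^\theta(LHX)^{1/2}\N\lsim f^\theta B^{2\theta}H^{1/2}\N .
\]

\emph{Step 5: the case $K_1>Y^{c_0}$.} The term $\mathcal J_-$ is now negligible, so the sign in \eqref{kuz} is that of $r$. By \eqref{DI71} we may truncate the spectrum at a large power of $Q$.

We locate the support of \eqref{transform}. The function $\mathcal J_+(z)$ is a sum of the two exponentials $e^{\pm iz}$, with non-oscillating amplitudes. Hence $\widehat\phi_r(w)$ is negligible, and decays rapidly, unless $w$ lies within $Y^2/z_0=BY^2/K_1$ of $\sqrt{x/|r|}$ for some $x$ in the support of $F_r$. For each of the three choices of $\Psi$ we have
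\[
\Psi'^2=|\Psi^2-\sgn r|,\qquad\text{while}\qquad\Big|\frac x{|r|}-\sgn r\Big|=\frac{|x-r|}{|r|}\approx B^2 .
\]
As $c_0$ is large, we may therefore insert in \eqref{transform} a smooth cutoff to the set where $\Psi(y)\asymp B$ and $\Psi'(y)\approx B$. Its $j$-th derivative is $\ll Y^{O(j)}$, and $y\ll\log Q$ on its support. Call the resulting integral $h_r(\kappa_\pi)$. Since $z\Psi'(y)\approx K_1$, integration by parts in $y$ shows that $h_r(\kappa_\pi)$ is negligible unless $\kappa_\pi$ is real and $|\kappa_\pi|\approx K_1$. The exponents implicit here do not depend on $c_0$, so we may assume that $|\kappa_\pi|\ge2Y$.

Apply Plancherel's theorem in $y$, then in $z$, and then the $L^2$-boundedness of the kernel $Y_0$. This gives
\begin{align*}
\int_{\mathbb R}(|h_r|^2+|h_r'|^2)\,d\kappa&\lsim\frac1B\int|\widehat\phi_r(w)|^2dw\\
&\ll\frac1{K_1}\int|\phi_r(z)|^2\frac{dz}z\ll\frac X{K_1^3}\|F_r\|_2^2 .
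\end{align*}
On a unit interval $I$, any smooth $h$ satisfies $\sup_I|h|^2\ll\int_I(|h|^2+|h'|^2)$. We use this for $h=\sum_rh_r\overline{\rho_\pi(|r|)}$ on the unit interval containing $\kappa_\pi$. Then \eqref{hecke} and Lemma \ref{local} give
\[
\int_{|\kappa_\pi|\approx K_1}\Big|\sum_rh_r(\kappa_\pi)\overline{\rho_\pi(|r|)}\Big|^2d\pi\lsim f^{2\theta}(K_1+H)XK_1^{-3}\N^2 .
\]
By \eqref{ls}, the corresponding mean square of the sum over $k$ is $\lsim K_1^2L$. As $LX/G^2=K_1^2$, Cauchy's inequality yields $|\Sigma|^2\lsim f^{2\theta}K_1(K_1+H)\N^2$. This completes the proof.
\end{proof}

\section{Balanced terms and the proof of Theorem \ref{low}}

By \eqref{afe} and \eqref{orth},
\[
M^\flat(t)=\sum_{m,n\in\Z\setminus\{0\}}\varpi(m-n)d_q(m)d_q(n)\mathcal F_t(m,n),
\]
where
\[
\mathcal F_t(x,y)=\frac12\sum_{\ma=0,1}\frac{\sgn(xy)^\ma}{|xy|^{1/2}}\Big|\frac yx\Big|^{it}\psi\Big(\Big|\frac xy\Big|\Big)V_\ma(|xy|,t).
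\]
We define $E(t)=\sum_{r\ne0}\varpi(r)\,\mathcal E\big(r,\,x\mapsto\mathcal F_t(x,x-r)\big)$.

\subsection{Assembling the main terms}
This computation is a variant of those in \cite{You,Wu2}. Write $\M_i(s)$ for the value of $\M_i$ at
\begin{equation}\label{point}
\ba=(s+it,\,s+it,\,s-it,\,s-it).
\end{equation}
From the definitions, $g_\ma(s,t)\M_2(s)=g_\ma(-s,t)\M_0(-s)$, and $g_\ma(s,t)\M_1(s)$ is even in $s$. Hence
\begin{equation}\label{P}
\mathcal P(t)=\sum_\ma\Big(\operatorname*{Res}_{s=0}\,g_\ma(s,t)\M_0(s)\frac{e^{s^2}}s+\frac1{2\pi i}\int_{(\ve)}g_\ma(s,t)\M_1(s)e^{s^2}\frac{ds}s\Big).
\end{equation}
We have $\sum_{n\ge1}d_q(n)^2n^{-1-2s}=\M_0(s)$. Moving the contour to $\re s=-1/4+\ve$, we see that the terms $m=n$ give the residues in \eqref{P}, with an error $O((q(1+t))^{-1/2+\ve})$.

In the terms $r=m-n\ne0$, we substitute $x\mapsto rx$ in the integrals against $\Lambda$. They contribute $\sum_\ma\frac1{2\pi i}\int_{(1)}g_\ma(s,t)\mathcal D(s)e^{s^2}ds/s$, where $\mathcal D(s)$ is the value at \eqref{point} of
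\[
\psum I_\psi\sum_{r\ge1}\frac{\varpi(r)\mathfrak S(r)}{r^z},\qquad
I_\psi=\int_{\mathbb R}\frac{\sgn(x(x-1))^\ma\,\psi(|x/(x-1)|)}{|x|^{1/2+\alpha_1}|x-1|^{1/2+\alpha_3}}dx,
\]
and $z=\alpha_1+\alpha_3$. A check at prime powers shows that $\varpi(r)$ times the product over $p$ in \eqref{sing} equals $c_q(r)/q$. Also $\sum_rc_q(r)r^{-z}=\zeta(z)q^{1-z}\prod_{p\mid q}(1-p^{z-1})$. Therefore
\[
\sum_{r\ge1}\frac{\varpi(r)\mathfrak S(r)}{r^z}=q^{-z}\frac{\zeta(z)}{\zeta(1-z)}Z_q(-\alpha_3,\alpha_2,-\alpha_1,\alpha_4).
\]
There is no pole at $z=1$, because $q>1$. So we may move the contour to $\re s=\ve$. There the integral $I_1$, in which $\psi$ is replaced by $1$, converges. It is a sum of three beta integrals, and equals
\[
I_1=q^zX_\ma(\alpha_1)X_\ma(\alpha_3)\frac{\zeta(1-z)}{\zeta(z)} .
\]
Thus replacing $I_\psi$ by $I_1$ turns $\mathcal D(s)$ into $\M_1(s)$.

To bound the cost, we use Cauchy's formula in $\ba$ on circles of distinct radii less than $\ve/4$ about \eqref{point}. In $I_1-I_\psi$ take $y=\log|x/(x-1)|$ as the variable. The integrand is $e^{-ity}$ times a function supported on $|y|\ge9\log Y$, which is $\ll(1+|s|)^2e^{-|y|/3}$ together with its first two derivatives. Hence $I_1-I_\psi\ll Y^{-3}(1+|s|)^2(1+t)^{-2}$. This proves \eqref{lowmain}.

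\subsection{The error term}
Normalize $\|\xi\|_2=1$, and note that $\|\xi\|_2\ll S\|\xi'\|_2$. We open $\varpi$ and fix $f\mid q$, which carries a weight $\ll q^\ve f/q$. Restrict to $|r|\sim R$, and to $|x|\asymp X$ with a smooth weight $W$. Put $\beta=R/X$. By \eqref{Vbound} and the support of $\psi$, we may assume that
\[
|x-r|\approx X\lsim qS,\qquad\beta\lsim1,\qquad f\le2R\lsim qS\beta .
\]
Lemma \ref{div} applies to
\[
F_r(x)=W(|x|/X)\int\xi(t)\mathcal F_t(x,x-r)\,dt,\qquad K\approx1+S\beta .
\]

To estimate $\|F_r\|_2$, write $V_\ma$ as an integral on $\re s=\ve$. The integral over $t$ is then the Fourier transform of $\xi(t)(g_0\pm g_1)(s,t)$ at $y=\log|x/(x-r)|$, where the sign is that of $x(x-r)$. The map $x\mapsto y$ is at most two-to-one, and $|dy/dx|\approx R/X^2$. For the sign $+$ we have $|y|\approx\beta$. For the sign $-$ we have $\beta\approx1$, and $g_0-g_1$ saves a factor $S$. In both cases, Plancherel's theorem and \eqref{gbound} give
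\[
\|F_r\|_2\lsim R^{-1/2}\Xi,\qquad\Xi=\min\{\|\xi\|_2,\ \beta^{-1}\|\xi'\|_2\}.
\]
So $\N\lsim f^{-1/2}\Xi$, and the contribution to $\int\xi E$ is
\[
\lsim q^{\theta-1}\big(fK^2+KR+\beta^{-2\theta}R\big)^{1/2}\Xi\lsim q^{\theta-1/2}\big(S\beta+S^{1/2}\beta^{1/2-\theta}\big)\Xi .
\]
This is $\lsim q^{\theta-1/2}S\|\xi\|_2$. Since $\Xi\ll\min(S,\beta^{-1})\|\xi'\|_2$, it is also $\lsim q^{\theta-1/2}S^{1+\theta}\|\xi'\|_2$. This proves \eqref{lowerr}. \qed

\section{Unbalanced terms and the proof of Theorem \ref{high}}

Make smooth dyadic partitions in $m$ and $n$, and separate the variables in $(1-\psi(m/n))V_\ma(mn,t)$ by Mellin inversion. By \eqref{Vbound}, the transform decays rapidly, uniformly in $t$. Using the symmetry between $m$ and $n$, it suffices to prove that $\int_{-T}^T|\mathcal B(t)|\,dt\ll Tq^{-\delta}$ for
\[
\mathcal B(t)=\frac1{\varphi^*(q)}\ssum_{\chi(-1)=(-1)^\ma}\ \sum_{m\asymp M}\frac{a_m\chi(m)}{m^{it}}\sum_n\frac{d(n)\bar\chi(n)}{n^{1/2-it}}W\Big(\frac nN\Big).
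\]
Here $\|a\|_2\ll Q^\ve$, and $a_m=0$ unless $(m,q)=1$. The weight $W$ is supported in $[1/2,2]$, with $W^{(j)}\ll Q^{j\ve}$. The lengths satisfy
\[
MN\le Q^{2+\ve},\qquad N\gg Y^9M .
\]

\subsection{A trace norm estimate}
In this subsection and the next, $\|\cdot\|_p$ applied to a matrix is the Schatten $p$-norm.

\begin{lemma}\label{trace}
For each $\eta>0$ there is $\delta>0$ with the following property. Let $J\le f^{1-\eta}$. For $i\le J$, let $u_i$ and $v_i$ be functions on $\Z/f\Z$, each supported on the units in some set of at most $f^{1-\eta}$ consecutive residues. Then the matrix
\[
b_{ii'}=\frac1f\sum_{x,y\bmod f}u_i(x)v_{i'}(y)S(x,y;f)
\]
satisfies $\|b\|_1\ll f^{-\delta}(\sum\|u_i\|_2^2)^{1/2}(\sum\|v_i\|_2^2)^{1/2}$.
\end{lemma}

\begin{proof}
Partition $\Z/f\Z$ into arcs with lengths between $f^{1-\eta}$ and $4f^{1-\eta}$. After splitting each function in two, we may assume that each is supported in one arc. Normalize $\sum\|u_i\|_2^2=\sum\|v_i\|_2^2=1$.

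Let $\rho$ be the permutation representation of $G=\SL_2(\Z/f\Z)$ on $\ell^2(\mathbb P^1(\Z/f\Z))$. Let $e_x$ be the function equal to $f^{-1/2}e(ax/f)$ at each point $(a:1)$, and to zero elsewhere. The $e_x$ are orthonormal, and
\[
\rho(\mathsf T)e_x=e(-x/f)e_x,\qquad\langle\rho(\mathsf S)e_x,e_y\rangle=S(x,y;f)/f .
\]
Put $\tilde u_i=\sum u_i(x)e_x$ and $\tilde v_i=\sum\bar v_i(y)e_y$. The operators $A=\sum\tilde u_i\tilde u_i^*$ and $B=\sum\tilde v_i\tilde v_i^*$ are positive, of trace $1$ and rank at most $J$. By polar decomposition and H\"older's inequality with exponents $4,2,4$,
\begin{align}
\|b\|_1^2=\|B^{1/2}\rho(\mathsf S)A^{1/2}\|_1^2&\le\|B^{1/4}\rho(\mathsf S)A^{1/4}\|_2^2\notag\\
&=\big\langle\rho(\mathsf S)A^{1/2}\rho(\mathsf S)^{-1},B^{1/2}\big\rangle .\label{fid}
\end{align}
This is a matrix coefficient, at two unit vectors, of the action of $G$ on operators by conjugation. We decompose this representation according to the level $c\mid f$.

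The operators $A^{1/2}$ and $B^{1/2}$ are block diagonal with respect to the arcs. So they are combinations of the $e_xe_{x'}^*$ with $x,x'$ in one arc, and these are eigenvectors of $\mathsf T$ with eigenvalues $e(\vartheta)$, $|\vartheta|\le4f^{-\eta}$. By Lemma \ref{gap}, the levels $c>f^{\eta/4}$ contribute $O(f^{-\delta})$ to \eqref{fid}, for some $\delta>0$.

Now let $c\le f^{\eta/4}$. Let $A_c$ be the average of $\rho(g)A^{1/2}\rho(g)^{-1}$ over $g\equiv1\pmod c$. The component of $A^{1/2}$ of level $c$ has norm at most $\|A_c\|_2$, and $0\le A_c\le c^3A_1$ as operators. An eigenspace of $A_1$ with nonzero eigenvalue is $G$-invariant, and some $e_x$ with $(x,f)=1$ has a nonzero projection to it. Conjugating by diagonal matrices, we find in this eigenspace all the eigenvalues $e(-xa^2/f)$ of $\mathsf T$, where $(a,f)=1$. So its dimension is $\gg f^{1-\ve}$, and hence $\|A_1\|_\infty\ll f^{\ve-1}\tr A^{1/2}$. It follows that
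\[
\|A_c\|_2^2\ll c^3f^{\ve-1}(\tr A^{1/2})^2\le c^3Jf^{\ve-1}\le f^{\ve-\eta/4}.
\]
Summing over $c\mid f$ proves the lemma.
\end{proof}

\subsection{The range $N\ge QY$}
By Mellin inversion and the functional equation, the sum over $n$ in $\mathcal B(t)$ is
\[
(-1)^\ma\frac{\tau(\bar\chi)^2}q\sum_k\frac{d(k)\chi(k)}{k^{1/2+it}}\cdot\frac1{2\pi i}\int_{(-1)}\widetilde W(s)(kN)^sX_\ma(s-it)^2ds .
\]
The terms $k>Q^{2+\ve}/N$ are negligible. For the others we move to $\re s=0$, where $|X_\ma|=1$. Opening the Gauss sums and using \eqref{orth}, we have for $(n,q)=1$
\[
\ssum_{\chi\bmod q}\tau(\bar\chi)^2\chi(n)=\sum_{\substack{jf=q\\(j,f)=1}}\mu(j)\varphi(f)S(\bar j,\bar jn;f).
\]
So it suffices to bound $j^{-2}\mathcal I$ for each such factorization $q=jf$, where
\[
\mathcal I=\int_{-T}^T\Big|\frac1f\sum_{m,k}\frac{a_ma'_k}{(mk)^{it}}S(\pm\bar jm,\bar jk;f)\Big|dt .
\]
Here $\|a\|_2,\|a'\|_2\ll Q^\ve$, and $m,k\ll Q^{1+\ve}/Y$ are prime to $q$. The matrix $(S(x,y;f)/f)$ has operator norm at most $1$, so \eqref{mvt} gives $\mathcal I\ll Q^\ve jT$. This suffices if $j\ge Y^{1/4}$.

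Let $j<Y^{1/4}$. We fix $m$ and $k$ modulo $j$, at the cost of the factor $j^{-2}$. Write $T\log m=l+\vartheta_m$ with $l\in\Z$ and $0\le\vartheta_m<1$, so that
\[
m^{-it}=e^{-ilt/T}\sum_{h\ge0}\frac{(-it/T)^h}{h!}\vartheta_m^h ,
\]
and do the same for $k$. We absorb $\vartheta_m^h$ in $a_m$, and similarly for $a'_k$. There are $O(T\log Q)$ values of $l$, which is at most $f^{1-\eta/2}$. For each $l$, the integer $m$ lies in an interval of length $\ll Q^\ve q/Y$. So $\pm\bar jm$ takes distinct values among at most $fY^{-1/2}\le f^{1-\nu/2}$ consecutive residues modulo $f$. We arrive at a matrix $b$ as in Lemma \ref{trace}, with $\min(\eta,\nu)/2$ in place of $\eta$. The singular value decomposition and Parseval's identity give
\[
\int_{-T}^T\Big|\sum_{l,l'}b_{ll'}e^{-i(l+l')t/T}\Big|dt\le2\pi T\|b\|_1\ll Q^\ve Tf^{-\delta},
\]
which settles this range.

\subsection{The range $N<QY$}
Put $a_{-m}=(-1)^\ma a_m$. By \eqref{orth}, $\mathcal B$ is a combination over $f\mid q$, with coefficients $\ll q^\ve f/q$, of the sums
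\[
\mathcal B_f(t)=\sum_{\substack{|m|\asymp M,\ n\ge1\\ m\equiv n\ (f)}}a_m\frac{d_q(n)}{\sqrt n}W\Big(\frac nN\Big)\Big|\frac nm\Big|^{it}.
\]
By Cauchy's inequality and \eqref{mvt},
\[
\frac fq\int_{-T}^T|\mathcal B_f|\ll Q^\ve T\Big(\frac fq+Y^{-8}\Big)^{1/2}Y^{1/2}.
\]
So we may assume that $f\ge q/Y^2$. We may also assume that $N\gg f$, since otherwise the sum is empty. For some $\xi$ with $|\xi|\le1$ we have
\[
\int_{-T}^T|\mathcal B_f|=\sum_{m\equiv n\ (f)}a_md_q(n)\K(m,n),
\]
where
\[
\K(x,y)=W_0\Big(\frac{|x|}M\Big)\frac{W(y/N)}{\sqrt y}\int_{-T}^T\xi(t)\Big|\frac yx\Big|^{it}dt,
\]
and $W_0$ is a fixed bump function with $W_0(|m|/M)=1$ on the support of $a$.

We now alter $\K$ away from the set $x\equiv y\pmod f$. Let $H=\lceil Y^2Q/N\rceil\ge Y$ and $H'=\lceil Y^4\rceil$. Put
\[
\Theta_h(u)=\frac1H\sum_{2hH<j\le2hH+H}e\Big(\frac{ju}f\Big),\qquad\K_h=\K(x,y)\Theta_h(y-x),\qquad\K'=\frac1{H'}\sum_{h=1}^{H'}\K_h .
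\]
Then $\K'(m,n)=\K(m,n)$ whenever $m\equiv n\pmod f$. The frequencies satisfy $j/f\ll Y^8T/N\ll T/M$.

View the kernels as operators on $L^2(\mathbb R)$. We claim that
\begin{equation}\label{norms}
\|\K_h\|_{\mathrm{op}}^2\ll M,\qquad\iint|\K_h|^2dx\,dy\ll MT/H .
\end{equation}
The first bound holds for $\K$ by Plancherel's theorem for the Mellin transform, and $\K_h$ is an average of unitary conjugates of $\K$. For the second, put $x=uy$. The integral over $t$ then depends only on $u$. For fixed $u$, the mean of $|\Theta_h((1-u)y)|^2$ over $y\asymp N$ is $O(1/H)$, because $|u|\le1/2$ and $N\gg f$. Plancherel's theorem in $u$ completes the proof of \eqref{norms}.

By Cauchy's inequality in $m$, followed by \eqref{sob} in each class modulo $f$,
\begin{equation}\label{cauchy}
\Big(\int_{-T}^T|\mathcal B_f|\Big)^2\ll Q^\ve\frac TM\mathcal S,\qquad\mathcal S=\sum_{b\bmod f}\int\Big|\sum_{n\equiv b\ (f)}d_q(n)\K'(x,n)\Big|^2dx .
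\end{equation}
We expand
\[
\mathcal S=\frac1{H'^2}\sum_{h,h'}\ \sum_{n\equiv n'\ (f)}d_q(n)d_q(n')G_{h,h'}(n,n'),\qquad G_{h,h'}(y,y')=\int\K_h(x,y)\overline{\K_{h'}(x,y')}\,dx,
\]
and consider three types of terms.

(i) \emph{$h=h'$.} The factor $\Theta_h(n-x)$ is constant as $n$ runs over a class modulo $f$, and has modulus at most $1$. By Plancherel's theorem and \eqref{mvt}, these terms contribute $\ll Q^\ve M(T+N/f)/H'\ll Q^\ve MT/Y$.

(ii) \emph{$h\ne h'$ and $n=n'$.} Use \eqref{sob} with modulus $1$, noting that $Y^8T/N\ll Y^{10}T/q\le1$. By \eqref{norms}, these terms contribute $\ll Q^\ve MT/H\le Q^\ve MT/Y$.

(iii) \emph{$h\ne h'$ and $n\ne n'$.} Apply Lemma \ref{div} to $F_r(y)=G_{h,h'}(y,y-r)$, with $X=N$, $K\approx T$ and each dyadic $R\ll N$. Consider first the main term $\int\Lambda(y,r)F_r(y)\,dy$. For fixed $x,j,j'$, the integrand is $e((j-j')y/f)$ times a function whose $i$-th derivative is $\ll Q^{O(1)}(Q^\ve T/N)^i$. Since $|j-j'|/f\ge H/q\ge Y^2T/N$, the main term is negligible. Next, \eqref{norms} gives $\iint|G_{h,h'}|^2\ll M^2T/H$. Hence, by \eqref{sob},
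\[
\N^2\lsim\Big(\frac1f+\frac TN\Big)\frac{M^2T}H\lsim\frac{M^2T}q .
\]
Also $(N/R)^{2\theta}R/f\ll N/f\lsim T$. So these terms contribute
\[
\lsim q^\theta T\cdot M(T/q)^{1/2}\le MTq^{-\eta/2}.
\]

If $\nu$ is small in terms of $\eta$, the three estimates give $\mathcal S\ll Q^\ve MT/Y$. By \eqref{cauchy}, $\int_{-T}^T|\mathcal B_f|\ll Q^\ve TY^{-1/2}$. This completes the proof of Theorem \ref{high}. \qed

\end{document}
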